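\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Hyps}{Assumptions}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Homogenization of two-phase flows with capillary barriers: percolation, oil trapping and the onset of hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
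We consider an oil-water flow with prescribed total velocity in $\R^d$, $d\ge1$. The medium consists of blocks of size $\eps$, each filled with one of finitely many rocks having different entry pressures. The arrangement is periodic or stationary ergodic. Under a connectivity assumption, which covers independent blocks away from the critical probability, we prove that the flow converges as $\eps\to0$, almost surely and uniformly in time, to the solution of a degenerate parabolic equation \emph{with hysteresis}, although the original model has no memory. The hysteresis law is explicit in terms of the percolation thresholds of the medium. It gives the amount of oil which remains trapped as a function of the largest capillary pressure reached in the past. The memory effect is absent in one dimension, and it already occurs with two rocks when $d\ge2$.
\end{abstract}

\hskip 0.3cm {\bf MSC subject classification.} 35B27, 35K65, 47J40, 60K35, 76S05

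\hskip 0.3cm {\bf keywords.} capillary barriers, stochastic homogenization, percolation, hysteresis, residual trapping

\section*{Introduction}

Oil cannot penetrate a water-saturated rock until the capillary pressure reaches the entry pressure of that rock. A change of rock can therefore stop the migration of oil \cite{vDMdN95,BPvD03}. The resulting transmission problem was studied in \cite{EEM06,CGP09,CP12}. In \cite{Can09}, Canc\`es proved the convergence of a finite volume scheme for one interface in one dimension, and showed on an example that some oil stays below the barrier for all time. A geological formation contains a very large number of such barriers, on scales that no simulation resolves. One would like to know which equation governs the averaged saturation, and how much oil the medium retains.

Without barriers, the averaged equations have the same form as the original ones \cite{BH95,BKM95}. With barriers, van Duijn, Mikeli\'c \& Pop \cite{vDMP02} derived an effective equation for a one-dimensional layered medium, and Schweizer \cite{Sch08} justified it for a periodic alternation of two rocks. In several dimensions, Henning, Ohlberger \& Schweizer \cite{HOS13} obtained a two-scale limit system for periodic media, which they reduce to an effective equation of classical form in the non-degenerate case. Trapping in periodic inclusions is upscaled formally in \cite{SHK11}. In engineering, large-scale capillary curves are built from quasi-static percolation rules \cite{WW83,KM92,YSBS93}, and trapping is described by empirical hysteresis laws such as Land's \cite{Land68}. To our knowledge, no such law has been derived rigorously from a Darcy flow without memory, and no closed effective equation accounting for the barriers has been justified for $d\ge2$.

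We do both for the model of \cite{Can09} set in $\R^d$. To each block we attach a \emph{threshold} $\tau$, the smallest pressure at which oil can travel between that block and infinity. Let $c_1<\dots<c_k$ be the possible thresholds. The limit problem has a macroscopic capillary pressure $p$ and $k$ trapped amounts $r_l\in[0,R_l]$ as unknowns, and reads
\begin{equation}\tag{$\overline{\mathcal P}$}\label{Pbar}
\left\{\begin{array}{l}
\displaystyle\partial_t\Big(B(p)+\sum_{l=1}^k r_l\Big)+\dv\big(\overline V(p)-A(p)\nabla p\big)=0,\\[2mm]
\partial_t r_l\ge0,\qquad r_l=R_l\ \text{ where }p>c_l,\qquad \partial_t r_l=0\ \text{ where }p<c_l .
\end{array}\right.
\end{equation}
The function $B$ and the capacities $R_l$ are explicit averages, and $A,\overline V$ come from a linear problem on an infinite percolation cluster. Each $r_l$ is an irreversible relay: it fills when $p$ crosses $c_l$ and never empties.

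The model and the medium are described in Section~\ref{sec1}. Section~\ref{sec2} constructs the solution at scale $\eps$ through an implicit time discretization, and proves the inequality which expresses the effect of a barrier. This inequality is needed because the flux which fills a trap is only of order $\eps$, so that it is invisible in the two-scale limit.

The coefficients of \eqref{Pbar} are defined in Section~\ref{sec3}, where we show that an implicit time step for \eqref{Pbar} has at most one solution. As is customary for equations with hysteresis \cite{Vis94}, solutions are understood in the sense of nonlinear semigroups.

The core of the paper is Section~\ref{sec4}, in which one time step is homogenized. We use the stochastic two-scale convergence of Zhikov \& Piatnitski \cite{ZP06} to identify the flux. No extension operator and no quantitative information on the clusters is required.

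The main result, Theorem~\ref{main}, is stated and proved in Section~\ref{sec5}. Section~\ref{sec6} gives examples and the resulting formula for the residual saturation.

Two restrictions should be stated at once. As in \cite{Can09}, the total velocity is given: we do not treat the coupling with a pressure equation considered in \cite{CP12,HOS13}. Moreover, the theorem concerns solutions obtained as limits of approximations.

\section{Presentation of the problem}\label{sec1}

We write $\vee$ and $\wedge$ for the maximum and the minimum, and $H_\eta(\xi)=1\wedge(\xi^+/\eta)$. There are finitely many rocks, labelled by $i$.

\begin{Hyps}\label{H1} For each rock $i$:
\begin{enumerate}
\item the porosity $\phi_i$ lies in $(0,1)$, and the permeability $K_i$ is a symmetric positive definite matrix;
\item the capillary pressure $\pi_i$ is an increasing bijection from $[0,1]$ onto $[\alpha_i,1]$, with $0<\alpha_i<1$ and $\pi_i^{-1}$ Lipschitz continuous;
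\item the mobilities $\mu_{o,i}$ and $\mu_{w,i}$ are Lipschitz continuous, respectively increasing and decreasing, and $\mu_{o,i}(0)=\mu_{w,i}(1)=0$.
\end{enumerate}
\end{Hyps}

The entry pressures $\alpha_i$ are arbitrary. The curves share their upper end, normalized to $1$, which means that the barriers stop oil but not water. In the rock $i$, the oil saturation $u$ satisfies
$$
\phi_i\partial_tu+\dv F=0,\qquad F=f_i(u)\,q+\lambda_i(u)K_i\big(g-\nabla\pi_i(u)\big),
$$
where $f_i=\mu_{o,i}/(\mu_{o,i}+\mu_{w,i})$, $\lambda_i=f_i\,\mu_{w,i}$, $q$ is the total velocity and $g\in\R^d$ is the buoyancy. Let $S_i$ be $\pi_i^{-1}$ extended by $0$ on $[0,\alpha_i]$, and for $c\in[0,1]$ set
$$
a_i(c)=\lambda_i(S_i(c)),\qquad \varphi_i(c)=\int_0^ca_i,\qquad \Lambda_i(c)=\int_0^c\sqrt{a_i},\qquad V_i(c)=f_i(S_i(c))\,q+a_i(c)K_ig .
$$
With $P=\pi_i(u)$, we have $F=V_i(P)-K_i\nabla\varphi_i(P)$. Across a face separating two rocks, the normal flux is continuous and the traces $P,P'$ satisfy
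\begin{equation}\label{trans}
P\vee\alpha_{i'}=P'\vee\alpha_i .
\end{equation}
Under Assumptions~\ref{H1}, this is the graph condition $\tilde\pi_i(u)\cap\tilde\pi_{i'}(u')\neq\emptyset$ of \cite{CGP09,Can09}.

\medskip
{\bf The medium.} Let $(\theta_z)_{z\in\Z^d}$ be an ergodic measure preserving action on a standard probability space. A function $b(\omega,y)$ is \emph{stationary} if $b(\omega,y+z)=b(\theta_z\omega,y)$. Its mean is $\mean b=\mathbb E\int_{(0,1)^d}b\,dy$, and $b^\eps(x)=b(\omega,x/\eps)$. By the ergodic theorem, if $\mean{|b|}<\infty$, then almost surely $b^\eps\to\mean b$ weakly in $L^1_{\rm loc}$.

Each \emph{block} $z+(0,1)^d$ is filled with one rock, in a stationary way, and every rock occurs with positive probability. A finite probability space gives a periodic medium. We drop the index $i$ and view $\phi,K,\alpha,S,a,V,\dots$ as stationary functions. In expressions depending on $x$, they are evaluated at $x/\eps$.

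Let $\Hh$ be the Hilbert space of stationary vector fields with $\mean{|j|^2}<\infty$, and $\Hh_{\rm sol}$ the closed subspace of those which are almost surely divergence free in $\R^d$. We assume that $q$ is a bounded element of $\Hh_{\rm sol}$. Fix $\beta\in(\max_i\alpha_i,1)$. Since $f_i=\lambda_i/\mu_{w,i}$ and $1-f_i=\lambda_i/\mu_{o,i}$,
\begin{equation}\label{struct}
a(c)+|V(c)|\le C\,S(c),\qquad |V(c)-\one_{c>\beta}\,q|\le C\,a(c).
\end{equation}

Two blocks are \emph{neighbours} if they share a face. A \emph{cluster} is a connected component for this relation. The \emph{threshold} of the block $z$ is
$$
\tau(z)=\min\{c:\ z\text{ belongs to an infinite cluster of }\{\alpha\le c\}\}\ \ge\alpha(z).
$$
Let $c_1$ be the essential minimum of $\tau$, let $c_1<\dots<c_k$ be the entry pressures not smaller than $c_1$, and put $c_{k+1}=1$. We set $\Cc_l=\{\tau\le c_l\}$, and denote by $\Hh_l$ the space of the fields of $\Hh_{\rm sol}$ which vanish outside $\Cc_l$.

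\begin{Hyps}\label{H2}\
\begin{enumerate}
\item For each $l$, the set $\{\alpha\le c_l\}$ has almost surely only one infinite cluster, which is then $\Cc_l$.
\item The cluster $\Cc_1$ conducts in all directions: $\{\mean j:\ j\in\Hh_1\}=\R^d$.
\end{enumerate}
\end{Hyps}

These assumptions are checked on examples in Section~\ref{sec6}. If $\alpha(z)<\tau(z)$, the cluster of $\{\alpha<\tau(z)\}$ containing $z$ is finite. We call it a \emph{pocket}. For neighbours $z,z'$ we have $\tau(z')\le\alpha(z')\vee\tau(z)$. It follows that $\tau$ is constant on a pocket. It also follows that a block satisfies $\alpha=\tau\ge c_l$ as soon as it borders $\{\tau<c_l\}$, or a pocket with threshold at least $c_l$, from outside.

The union $\Sigma$ of the $(d-2)$-dimensional edges of the blocks has zero capacity: there are Lipschitz functions $0\le\kappa_n\le1$, vanishing near $\Sigma$, with $\kappa_n\to1$ in $H^1_{\rm loc}$. For $d=1$, $\Sigma$ is empty.

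\begin{lem}\label{split}
If $j\in\Hh_{\rm sol}$ vanishes on $\{\alpha=\tau\ge c_l\}$, then $j\one_{\tau<c_l}\in\Hh_{\rm sol}$ and $\mean{j\one_{\tau\ge c_l}}=0$.
\end{lem}
\begin{proof}
Let $U$ be $\{\tau<c_l\}$ or a pocket with threshold at least $c_l$. Since $j$ vanishes on the blocks bordering $U$, the field $j\one_U$ is divergence free outside $\Sigma$. Multiplying test functions by $\kappa_n$ shows that it is divergence free in $\R^d$. If $U$ is a pocket, it is bounded, so $\int_Uj=0$. By stationarity, the mean of $j\one_{\tau\ge c_l}$ is unchanged when $j$ is replaced on each pocket by its average over that pocket. Hence this mean is zero.
\end{proof}

From now on the blocks are scaled by $\eps$. Let $X=\{v\in L^1(\R^d):0\le v\le1\}$, with the norm $\|v\|=\int\phi|v|\,dx$.

\begin{Def}
A function $u\in C([0,T];X)$ is a {\bf weak solution} at scale $\eps$ if, with $P=\pi(u)$, one has $\varphi(P)\in L^2(0,T;H^1)$ in each block, \eqref{trans} holds almost everywhere on the faces, and $\phi\,\partial_tu+\dv F=0$ in $\mathcal D'(\R^d\times(0,T))$.
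\end{Def}

\section{The implicit scheme at scale $\eps$}\label{sec2}

In this section $\eps$ and $\omega$ are fixed, and the constants $C$ do not depend on them. Given $v\in X$, a time step $h>0$ and $\delta>0$, we look for $p\in H^1(\R^d)\cap L^1(\R^d)$, $0\le p\le1$, such that
\begin{equation}\label{reg}
\phi\,(S(p)-v)+h\delta p+h\dv\big(V(p)-(a(p)K+\delta)\nabla p\big)=0 .
\end{equation}
Let $\Gg_i(u)=\int_0^u\pi_i$. For $0<b\le c_k$, a \emph{$b$-cutoff} is a non-increasing function $\zeta\in C^1([0,1];[0,1])$, equal to $0$ on $[b,1]$ and to $1$ on $[0,\alpha_i]$ for every $\alpha_i<b$.

\begin{prop}\label{micro}
Problem \eqref{reg} has a unique solution. Every sequence $\delta\to0$ has a subsequence along which $S(p)$ converges in $X$, for all $h$ and $v$, to a limit $J_hv$. The maps $J_h$ are contractions, they preserve $\int\phi v$, and
\begin{equation}\label{resid}
J_hv=J_{h'}\big(\tfrac{h'}hv+(1-\tfrac{h'}h)J_hv\big)\qquad\text{for }h'\le h.
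\end{equation}
Moreover $u=J_hv$, $P=\pi(u)$ and $F=V(P)-K\nabla\varphi(P)$ have the following properties, the gradients being taken block by block.
\begin{enumerate}
\item $\Lambda(P)$ is in $H^1$ of each block, \eqref{trans} holds, and $\phi(u-v)+h\dv F=0$ in $\R^d$.
\item One has
\begin{equation}\label{energy}
\int\phi\,\Gg(u)+\frac hC\int|\nabla\Lambda(P)|^2\le\int\phi\,\Gg(v)+Ch\|v\| .
\end{equation}
Consequently $\|F\|_{L^2}^2\le C(1+h^{-1})\|v\|$, $\|F\|_{L^1}\le C(1+h^{-1/2})\|v\|$, and
\begin{equation}\label{tail}
\int_{|x|>2R}\phi u\le\int_{|x|>R}\phi v+\frac{C(h+\sqrt h)}R\|v\| .
\end{equation}
\item Let $j\in L^2_{\rm loc}$ be divergence free and vanish outside $\Cc_l$. If $\Theta\in C^1$ and $\Theta'$ has compact support in $(c_l,1)$, then $\dv(\Theta(P)j)=j\cdot\nabla\Theta(P)$ in $\R^d$.
\item (Barrier inequality.) Let $U$ be a union of clusters of $\{\alpha<b\}$ and $\zeta$ a $b$-cutoff. For every compactly supported $\psi\ge0$ in $H^1\cap L^\infty$,
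\begin{equation}\label{barrier}
\int_U\phi\,(u-v)\,\zeta(P)\,\psi\ \ge\ h\int_U\zeta(P)\,F\cdot\nabla\psi-Ch\int_U|\zeta'(P)|\,\psi .
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Extend the coefficients by constants outside $[0,1]$. Schauder's theorem gives a solution of \eqref{reg} in any ball, with $p=0$ on the boundary. Let $p,\hat p$ correspond to $v,\hat v$, and test the difference of the equations with $H_\eta(p-\hat p)$. The functions $a$ and $V$ are Lipschitz continuous and vanish below $\min\alpha_i$. The terms containing their increments are thus bounded by
$$C\int_{0<p-\hat p<\eta}(\one_{p>\min\alpha_i}+|\nabla\hat p|)\,|\nabla(p-\hat p)|,$$
which tends to $0$ with $\eta$. Hence
\begin{equation}\label{comp}
\int\phi\,(S(p)-S(\hat p))^++h\delta\int(p-\hat p)^+\le\int\phi\,(v-\hat v)^+ .
\end{equation}
Since $\dv q=0$, the constants $0$ and $1$ are a subsolution and a supersolution, so $0\le p\le1$. We now test \eqref{reg} with $p$. Using \eqref{struct}, the identity $\int q\cdot\nabla(p-\beta)^+=0$ and the convexity of $\Gg$, we get
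\begin{equation}\label{endelta}
\int\phi\,\Gg(S(p))+\frac h2\int(aK+\delta)\nabla p\cdot\nabla p\le\int\phi\,\Gg(v)+Ch\|v\| .
\end{equation}
These bounds allow the radius to tend to infinity. The proof of \eqref{comp} remains valid in $\R^d$, which gives uniqueness, and then \eqref{resid} for $\delta>0$.

By \eqref{struct} and \eqref{endelta}, $V-aK\nabla p$ is bounded in $L^1\cap L^2$ and $\delta\nabla p\to0$ in $L^2$. Test \eqref{reg} with a smooth function equal to $0$ for $|x|<R$ and to $1$ for $|x|>2R$, putting both derivatives of $\delta\Delta p$ on the test function. This shows that $\phi S(p)+h\delta p$ is tight as $\delta\to0$, and thus that $\delta\int p\to0$. As $\Lambda(p)$ is bounded in $H^1$ of each block, $S(p)$ is relatively compact in $X$. By \eqref{comp} and \eqref{resid}, it depends equicontinuously on $(h,v)$, so a diagonal argument defines $J_h$. The traces of $\Lambda(p)$, hence those of $p\vee\alpha$, converge almost everywhere along a subsequence, and this gives \eqref{trans}. The rest of the first two points follows. The third point holds for $\Theta(p)\in H^1_{\rm loc}(\R^d)$. It passes to the limit because $\Theta(p)$ converges weakly in $H^1$ of each block of $\Cc_l$.

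To prove \eqref{barrier}, let $\kappa=\kappa_n\cdot(1-\operatorname{d}(\cdot,U)/\gamma)^+$, where $\operatorname{d}$ is the Euclidean distance and $\kappa_n$ is scaled by $\eps$. For small $\gamma$, the function $\kappa$ vanishes outside $U$ and the blocks bordering $U$. We test \eqref{reg} with $\zeta(p)\kappa\psi$, and write $F^\delta$ for the flux in \eqref{reg}.

The bordering blocks have $\alpha\ge b$. So wherever $\zeta(p)\ne0$ in these blocks, $S(p)=0$ and $F^\delta=-\delta\nabla p$. There, the term $\phi(S(p)-v)\zeta(p)\kappa\psi$ is non-positive, the term $\zeta'(p)F^\delta\cdot\nabla p$ is non-negative, and $\zeta(p)F^\delta\to0$ in $L^2$. In $U$, \eqref{struct} gives
$$\zeta'(p)F^\delta\cdot\nabla p\ge|\zeta'(p)|\,(aK\nabla p\cdot\nabla p-Ca|\nabla p|)\ge-C|\zeta'(p)|,$$
and $\zeta(p)=\zeta(p\vee\alpha)$. Letting $\delta\to0$, we obtain \eqref{barrier} with $\kappa_n\psi$ in place of $\psi$. It remains to let $n\to\infty$.
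\end{proof}

For $u_0\in X$, let $u_h(t)=J_h^{\lceil t/h\rceil}u_0$. We recall the estimate of Crandall--Liggett \cite{CL71} in the form given by Kobayashi \cite{Kob75}. For any family of contractions of a convex set satisfying \eqref{resid}, and any $\nu>0$,
\begin{equation}\label{kob}
\|J_h^nu_0-J_{h'}^mu_0\|\le\Big(2+\frac1\nu\sqrt{(nh-mh')^2+nh^2+mh'^2}\Big)\|u_0-J_\nu u_0\| .
\end{equation}
As $\nu\to0$, $J_\nu u_0$ tends to $u_0$ weakly in $L^1$, by the first two points of Proposition~\ref{micro}. The convergence is strong by \eqref{energy} and the strict convexity of $\Gg$. Thus $u_h$ converges uniformly on $[0,T]$ to some $u\in C([0,T];X)$ with $u(0)=u_0$, and for $h\le1$
\begin{equation}\label{CL}
\sup_{t\le T}\|u(t)-u_h(t)\|\le C_T\,\|u_0-J_{\sqrt h}u_0\| .
\end{equation}
Summing \eqref{energy} over the time steps bounds $\Lambda(\pi(u_h))$ in $L^2(0,T;H^1)$ of each block. By interpolation its traces converge strongly, so $u$ is a weak solution. We borrow the following name from \cite{Can09}.

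\begin{Def}
A {\bf SOLA} (solution obtained as limit of approximations) at scale $\eps$ is a weak solution constructed in this way, from any of the families $(J_h)$ given by Proposition~\ref{micro}.
\end{Def}

\section{The upscaled problem}\label{sec3}

Let $\sigma=S(\tau)$ be the saturation of a block whose capillary pressure equals its threshold. It vanishes outside the pockets. We split a saturation as $u=(u-\sigma)^++u\wedge\sigma$, a mobile part and a trapped part, and we set
\begin{equation}\label{BR}
B(c)=\mean{\phi\,(S(c)-\sigma)^+},\qquad R_l=\mean{\phi\,\sigma\,\one_{\tau=c_l}} .
\end{equation}
The function $B$ is continuous and increasing on $[c_1,1]$, with $B(c_1)=0$. The pair formed by the rock and the threshold takes finitely many values, so that almost surely
\begin{equation}\label{domB}
|S(c)\vee\sigma-S(c')\vee\sigma|\le C\,|B(c)-B(c')|\qquad\text{for }c,c'\in[c_1,1].
\end{equation}

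Let $c\in(c_l,c_{l+1}]$, $c<1$, and $\xi\in\R^d$. On $\Cc_l$, $a(c)$ is bounded from below. By the Lax--Milgram lemma there is a unique $j_{c,\xi}\in\Hh_l$ such that
\begin{equation}\label{cell}
\mean{(a(c)K)^{-1}(V(c)-j_{c,\xi})\cdot j}=\xi\cdot\mean j\qquad\text{for all }j\in\Hh_l .
\end{equation}
This is the usual corrector problem on $\Cc_l$, written for the flux. We define $A$ and $\overline V$ by
$$
\mean{j_{c,\xi}}=\overline V(c)-A(c)\,\xi,\qquad A(c_1)=0,\qquad\overline V(c_1)=0,
$$
and we set $\Phi(c)=\int_{c_1}^cA$.

\begin{lem}\label{cont}
The functions $A$ and $\overline V$ are continuous on $[c_1,1)$. For $c>c_1$, the matrix $A(c)$ is symmetric positive definite.
\end{lem}
\begin{proof}
With $e_\xi=j_{c,0}-j_{c,\xi}$, we have $A(c)\xi\cdot\xi'=\mean{(aK)^{-1}e_\xi\cdot e_{\xi'}}$. By Assumptions~\ref{H2}, $e_\xi\ne0$ if $\xi\ne0$. Continuity on $(c_l,c_{l+1}]$ is clear, so let $c\downarrow c_l$. Taking $j=j_{c,\xi}$ in \eqref{cell} and using \eqref{struct}, we see that $\mean{|j_{c,\xi}|^2/a(c)}$ is bounded. Hence any weak limit $j_*$ of $j_{c,\xi}$ vanishes on $\{\alpha=c_l\}$, and outside $\Cc_l$. By Lemma~\ref{split}, $\mean{j_*}=\mean{j_*\one_{\tau<c_l}}$, which is zero if $l=1$. If $l>1$, then $j_*\one_{\tau<c_l}\in\Hh_{l-1}$. Passing to the limit in \eqref{cell} for $j\in\Hh_{l-1}$ shows that this field is $j_{c_l,\xi}$.
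\end{proof}

Fix $M\in[c_1,1)$. A \emph{state} is a measurable function $Z=(p,r_1,\dots,r_k)$ on $\R^d$ such that
$$
c_1\le p\le M,\qquad 0\le r_l\le R_l,\qquad r_l=R_l\text{ on }\{p>c_l\},\qquad s:=B(p)+\sum_lr_l\in L^1(\R^d).
$$
The states form a complete metric space $\Ss$ for $\dist(Z,\hat Z)=\|B(p)-B(\hat p)\|_{L^1}+\sum_l\|r_l-\hat r_l\|_{L^1}$.

\begin{Def}\label{stepdef}
Let $Z^0\in\Ss$ and $h>0$. A state $Z$ is a {\bf step} of length $h$ from $Z^0$ if:
\begin{enumerate}
\item $(p-c)^+\in H^1(\R^d)$ for every $c>c_1$;
\item the flux $\overline F=\overline V(p)-A(p)\nabla p$, taken to be $0$ on $\{p=c_1\}$, is in $L^1\cap L^2$, and $s-s^0+h\dv\overline F=0$;
\item for all $l$, $r_l\ge r_l^0$, with equality on $\{p<c_l\}$.
\end{enumerate}
Let $Z_h(t)$ be the result of $\lceil t/h\rceil$ steps from $Z_0$. If $Z_h$ converges in $\Ss$, uniformly on $[0,T]$, as $h\to0$, its limit is called the {\bf mild solution} to \eqref{Pbar}.
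\end{Def}

Let each of $Z,\hat Z$ be either $Z^0$ or a step from $Z^0$. The third condition implies that, pointwise,
\begin{equation}\label{mono}
p>\hat p\quad\Longrightarrow\quad s-\hat s\ge B(p)-B(\hat p)>0 .
\end{equation}
Next, let $\Theta$ be Lipschitz continuous and vanish near $c_1$. The term $\overline V(p)\cdot\nabla\Theta(p)$ is the divergence of a $W^{1,1}$ field, so that
\begin{equation}\label{level}
\int(s-s^0)\,\Theta(p)+h\int\Theta'(p)\,A(p)\nabla p\cdot\nabla p=0 .
\end{equation}

\begin{prop}\label{uniq}
There is at most one step of length $h$ from a given state.
\end{prop}
\begin{proof}
Since $A$ and $\overline V$ are merely continuous, we double the variables, in the manner of \cite{CW99}. Let $Z,\hat Z$ be two steps, evaluated at $x$ and $y$ respectively. Fix $c>c_1$, put $\hat p_c=\hat p\vee c$, and test both equations with
$$H_\eta\big(p(x)-\hat p_c(y)\big)\,\rho(x-y)\,\psi(x),$$
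where $\rho$ is a mollifier and $0\le\psi\in C^\infty_c$. We obtain
\begin{equation}\label{doub}
\frac1h\iint\big[(s-s^0)(x)-(\hat s-s^0)(y)\big]H_\eta\,\rho\psi
=\iint(\overline F-\hat F)\cdot(\nabla p-\nabla\hat p_c)H_\eta'\,\rho\psi+\iint(\overline F-\hat F)\cdot\nabla\psi\,H_\eta\,\rho,
\end{equation}
where $\hat F$ is the flux of $\hat Z$. Let $\hat F_c=\overline V(\hat p_c)-A(\hat p_c)\nabla\hat p_c$, and let $m$ be a modulus of continuity of $A$ and $\overline V$ on $[c_1,M]$. We split the first integral on the right into three parts.

The difference $\hat F_c-\hat F$ is supported in $\{\hat p\le c\}$, where $\nabla\hat p_c=0$. After an integration by parts in $x$, its contribution is bounded, uniformly in $\eta$, by a multiple of its $L^1$ norm on a ball. This tends to $0$ as $c\downarrow c_1$.

Where $H_\eta'\neq0$, the positivity of $A$ on $[c,M]$ gives
$$-\big(A(p)\nabla p-A(\hat p_c)\nabla\hat p_c\big)\cdot(\nabla p-\nabla\hat p_c)\le C_c\,m(\eta)^2|\nabla\hat p_c|^2 .$$
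By \eqref{level}, $\int H_\eta'(b-\hat p_c)|\nabla\hat p_c|^2dy\le C_c$ uniformly in $b$ and $\eta$. So this part has a non-positive upper limit as $\eta\to0$.

Finally, $(\overline V(p)-\overline V(\hat p_c))\cdot(\nabla p-\nabla\hat p_c)H'_\eta$ is equal to
$$
\dv_x\int_{\hat p_c}^{p}\big(\overline V(\xi)-\overline V(\hat p_c)\big)H'_\eta(\xi-\hat p_c)\,d\xi+\dv_y\int_{\hat p_c}^{p}\big(\overline V(p)-\overline V(\xi)\big)H'_\eta(p-\xi)\,d\xi .
$$
Both integrals are bounded by $m(\eta)$, so this part tends to $0$.

In \eqref{doub} we let $\eta\to0$, then $c\downarrow c_1$, then $\psi\to1$, using that the fluxes are integrable. By the continuity of translations in $L^1$, as $\rho$ concentrates,
$$
\limsup\int(s-\hat s)(x)\,\chi_\rho(x)\,dx\le0,\qquad\text{where }\chi_\rho(x)=\int\rho(x-y)\one_{\hat p(y)<p(x)}\,dy .
$$
Almost everywhere, $\chi_\rho$ tends to $1$ on $\{p>\hat p\}$ and to $0$ on $\{p<\hat p\}$. It tends to $0$ on $\{p=\hat p=c_l\}$ by Lebesgue's density theorem. On the rest of $\{p=\hat p\}$ we have $s=\hat s$. Thus $\int_{p>\hat p}(s-\hat s)\le0$, and $p\le\hat p$ by \eqref{mono}. By symmetry $p=\hat p$, and then $s=\hat s$ by the equation. At each point at most one $r_l$ is left undetermined by $p$, so $Z=\hat Z$.
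\end{proof}

\section{Homogenization of one time step}\label{sec4}

\begin{Def}
For $v^\eps\in X$ and $Z\in\Ss$, we write $v^\eps\rightsquigarrow Z$ if, as $\eps\to0$,
$$
v^\eps\vee\sigma-S(p)\vee\sigma\to0\ \text{ strongly in }L^1(\R^d),\qquad
\phi\,(v^\eps\wedge\sigma)\one_{\tau=c_l}\to r_l\ \text{ weakly in }L^1(\R^d)\text{ for all }l .
$$
\end{Def}

In that case $\phi v^\eps\to s$ weakly. The identity $|v-\hat v|=|v\vee\sigma-\hat v\vee\sigma|+|v\wedge\sigma-\hat v\wedge\sigma|$ shows that
\begin{equation}\label{lsc}
v^\eps\rightsquigarrow Z,\quad \hat v^\eps\rightsquigarrow\hat Z\quad\Longrightarrow\quad\dist(Z,\hat Z)\le\liminf\|v^\eps-\hat v^\eps\| .
\end{equation}
Every state is attained, by $v^\eps=(S(p)-\sigma)^++\sigma\sum_l(r_l/R_l)\one_{\tau=c_l}$ with $0/0=0$. For this choice, \eqref{lsc} is an equality.

The proofs below apply the ergodic theorem to countably many stationary functions, none of which depends on the data. We fix $\omega$ in the corresponding set of full probability. For each $\eps$, let $(J^\eps_h)$ be any family given by Proposition~\ref{micro}.

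\begin{thm}\label{onestep}
If $v^\eps\rightsquigarrow Z^0$, then $J^\eps_hv^\eps\rightsquigarrow Z$, where $Z$ is a step of length $h$ from $Z^0$. In particular the step exists for every state, and it defines a contraction of $\Ss$.
\end{thm}

The rest of this section proves Theorem~\ref{onestep}. By Proposition~\ref{uniq}, we may extract subsequences freely. We write $u^\eps=J^\eps_hv^\eps$, with pressure $P^\eps$ and flux $F^\eps$. The notation $o(1)$ stands for functions which tend to $0$ in measure on bounded sets.

\subsection{Local equilibrium}

On each block $z$, define the constant $P_z\in[\alpha(z),1]$ by requiring that $\Lambda(P_z)$ be the average of $\Lambda(P^\eps)$ over the block.

\begin{lem}\label{equil}
One has $P^\eps-P_z=o(1)$. Along a subsequence, there is a measurable $p:\R^d\to[c_1,1]$ such that
\begin{equation}\label{LE}
P^\eps\vee\tau-p\vee\tau=o(1).
\end{equation}
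\end{lem}
\begin{proof}
Let $0<\gamma<1/2$. Call a block good if $|P^\eps-P_z|\le\gamma$ outside a fraction $\gamma$ of the block and of each of its faces. By \eqref{energy}, the Poincar\'e and trace inequalities, and the continuity of $\Lambda_i^{-1}$, the other blocks have total volume $O(\eps^2)$. This proves the first claim. If two good neighbours $z,z'$ lie in $\{\alpha\le c\}$, then \eqref{trans} gives $|P_z\vee c-P_{z'}\vee c|\le2\gamma$.

Let $z^*$ be the block of $\Cc_1$ closest to $z$, ties being broken lexicographically, and set $p^\eps=P_{z^*}\vee c_1$ on the block $z$. Fix $n\in\Z^d$. By Assumptions~\ref{H2}, $z^*$ and $z+n$ are joined by a path in $\{\alpha\le\tau(z+n)\}$. The length of a shortest such path is a finite stationary function of $z$. By the ergodic theorem, the blocks for which it exceeds $L$ fill a fraction of any ball which is asymptotically small when $L$ is large. For the remaining blocks, except for a volume $O(\eps^2)$, the path consists of good blocks. Letting $\eps\to0$, then $\gamma\to0$, then $L\to\infty$, we get
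\begin{equation}\label{shift}
(P^\eps\vee\tau)(\cdot+\eps n)-p^\eps\vee\tau(\cdot+\eps n)=o(1).
\end{equation}

It remains to prove that $p^\eps$ is relatively compact in $L^1_{\rm loc}$. It is enough to do so for $w^\eps=\Theta(p^\eps)$, where $\Theta\in C^1$ and $\Theta'$ has compact support in $(c_1,1)$. Let $(e_m)$ be the canonical basis, and choose $j\in\Hh_1$ with $\mean j=e_m$. Let $W^\eps_m(x)$ be the average of $\Theta(P^\eps)j^\eps$ over $x+\eps(0,N)^d$, and let $j_N(y)$ be the average of $j$ over $y+(0,N)^d$.

By the third point of Proposition~\ref{micro}, $\dv W_m^\eps$ is bounded in $L^1_{\rm loc}$. By \eqref{shift} and the local equi-integrability of $|j^\eps|^2$, $W_m^\eps-w^\eps j_N^\eps\to0$ in $L^2_{\rm loc}$. By the mean ergodic theorem, $\mean{|j_N-e_m|^2}\to0$ as $N\to\infty$. Therefore, for $\psi\in C_c^\infty$,
$$
\partial_m(\psi w^\eps)=g^\eps_m+\dv\rho^\eps_m,\qquad \rho_m^\eps=\psi\,(w^\eps e_m-W_m^\eps),
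$$
where $g_m^\eps$ is bounded in $L^1$ with fixed compact support, and $\limsup_\eps\|\rho_m^\eps\|_{L^2}\to0$ as $N\to\infty$. We can then write
$$
\psi w^\eps=(1-\Delta)^{-1}\Big(\psi w^\eps-\sum_m\partial_mg_m^\eps\Big)-\sum_m(1-\Delta)^{-1}\partial_m\dv\rho_m^\eps .
$$
The first term is relatively compact in $L^1$, because the kernel of $(1-\Delta)^{-1}$ is in $W^{1,1}$. The second is arbitrarily small in $L^2$ for large $N$. This proves the compactness, and \eqref{shift} with $n=0$ gives \eqref{LE}.
\end{proof}

By \eqref{tail}, $u^\eps$ is tight. Along a subsequence, $\phi(u^\eps\wedge\sigma)\one_{\tau=c_l}$ thus converges weakly in $L^1$ to some $r_l\in[0,R_l]$. By \eqref{LE}, $r_l=R_l$ on $\{p>c_l\}$ and $B(p)\in L^1$. By \eqref{LE}, \eqref{domB} and tightness, $u^\eps\vee\sigma-S(p)\vee\sigma\to0$ in $L^1$. If $\overline F\in L^1\cap L^2$ is a weak limit of $F^\eps$, then
\begin{equation}\label{limeq}
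s-s^0+h\dv\overline F=0,\qquad s=B(p)+\sum_lr_l .
\end{equation}

\subsection{Identification of the flux}

We use the two-scale compactness theorem \cite{ZP06}. Fix a countable dense subset of $\Hh$. Since $F^\eps$ is bounded in $L^2$, there are a subsequence and $\Ff\in L^2(\R^d;\Hh)$ such that
\begin{equation}\label{2s}
\int\psi\,F^\eps\cdot b^\eps\,dx\to\int\psi(x)\,\mean{\Ff(x)\cdot b}\,dx
\end{equation}
for all $b$ in that subset and all $\psi\in C_c(\R^d)$. We include in the subset the countably many fields used below. As $|b^\eps|^2$ is locally equi-integrable, \eqref{2s} extends to bounded measurable $\psi$ with compact support. When $b$ is bounded, it extends to $\psi\in L^2$. In particular $\overline F=\mean\Ff$.

\begin{lem}\label{flux}
If $\Theta\in C^1$ vanishes near $c_1$ and is constant near $1$, then $\Theta(p)\in H^1(\R^d)$. One has $\overline F=0$ on $\{p=c_1\}$ and $\overline F=\overline V(p)-A(p)\nabla p$ on $\{c_1<p<1\}$. Moreover
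\begin{equation}\label{noflux}
\mean{\Ff\one_{\tau\ge c_l}}=0\qquad\text{on }\{p\le c_l\}.
\end{equation}
\end{lem}
\begin{proof}
Let $\chi=\sum_z\gamma(\theta_z\omega)\rho(y-z)$, where $\gamma$ is a bounded random variable and $\rho\in C_c^\infty$, both taken from countable dense families. Since $\dv F^\eps$ is bounded, the test function $\eps\chi^\eps\psi$ gives
$$0=\mean{\Ff(x)\cdot\nabla\chi}=\mathbb E\Big[\gamma\int\Ff(x)\cdot\nabla\rho\,dy\Big].$$
Thus $\Ff(x)\in\Hh_{\rm sol}$ for almost every $x$.

On $\{p\le c_l\}\cap\{\alpha=\tau\ge c_l\}$, \eqref{LE} gives $u^\eps=o(1)$. Since $|F^\eps|\le C\sqrt{u^\eps}\,(1+|\nabla\Lambda(P^\eps)|)$, we also have $F^\eps=o(1)$ there. Hence $\Ff(x)$ vanishes on $\{\alpha=\tau\ge c_l\}$ when $p(x)\le c_l$. Lemma~\ref{split} then gives \eqref{noflux}, and in particular $\overline F=0$ on $\{p=c_1\}$. It also shows that
\begin{equation}\label{restr}
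\Ff\one_{\Cc_l}\in\Hh_l\quad\text{and}\quad\overline F=\mean{\Ff\one_{\Cc_l}}\qquad\text{on }\{p\le c_{l+1}\},
\end{equation}
the case $l=k$ being trivial.

Let $j$ belong to a countable dense subset of $\Hh_l$, and let $\Theta'$ have compact support in $(c_l,1)$. The third point of Proposition~\ref{micro} gives
$$
-\int\Theta(P^\eps)\,j^\eps\cdot\nabla\psi=\int\psi\,\Theta'(P^\eps)\,(a(P^\eps)K)^{-1}\big(V(P^\eps)-F^\eps\big)\cdot j^\eps .
$$
On $\Cc_l$, the coefficients are bounded continuous functions of $P^\eps\vee c_l$. By \eqref{LE}, we may replace $P^\eps$ by $p$ in them. Using \eqref{2s} rock by rock, we find
$$
\nabla\Theta(p)\cdot\mean j=\Theta'(p)\,\mean{(a(p)K)^{-1}(V(p)-\Ff)\cdot j},
$$
and this extends to all $j\in\Hh_l$. Take first $l=1$ and $\mean j=e_m$. Since $\{p>c\}$ has finite measure for $c>c_1$, we get $\Theta(p)\in H^1(\R^d)$. Then, at points where $c_l<p\le c_{l+1}$ and $p<1$, this identity and \eqref{restr} say that $\Ff\one_{\Cc_l}$ solves \eqref{cell} with $c=p$ and $\xi=\nabla p$.
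\end{proof}

\subsection{The hysteresis law}

We first show that oil cannot leave a pocket below its threshold.

\begin{lem}\label{noexit}
For $0<b\le c_l$, every weak limit of $\phi\,\big(u^\eps\wedge S(b)-v^\eps\wedge S(b)\big)\one_{\tau=c_l}$ is non-negative. In particular $r_l\ge r_l^0$.
\end{lem}
\begin{proof}
Only the blocks with $\tau=c_l$ and $\alpha<b$ contribute. They form finite clusters $U$ of $\{\alpha<b\}$. Fix $N\ge1$, and take $\eta>0$ so small that $[b-\eta,b)$ contains no entry pressure. Choose $N+1$ disjoint open subintervals of $(b-\eta,b)$, and for each of them a $b$-cutoff whose derivative is supported in it.

If $U$ has at most $N$ blocks, one of these intervals contains none of the values $P_z$, $z\in U$. Let $\zeta_U$ be the corresponding cutoff, so that $\zeta_U'(P_z)=0$ on $U$. Distinguishing the cases $P^\eps<b-\eta$, $b-\eta\le P^\eps<b$ and $P^\eps\ge b$, we find
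$$
u^\eps\wedge S(b)-v^\eps\wedge S(b)\ge(u^\eps-v^\eps)\,\zeta_U(P^\eps)-C\eta .
$$
The barrier inequality \eqref{barrier}, with a test function equal to $1$ on $U$, now gives
$$
\int_U\phi\,\big(u^\eps\wedge S(b)-v^\eps\wedge S(b)\big)\ge-C\eta|U|-Ch\int_U|\zeta_U'(P^\eps)-\zeta_U'(P_z)| .
$$
Let $0\le\psi\in C_c(\R^d)$. Multiply this inequality by the value of $\psi$ at a point of $U$, and sum over the clusters with at most $N$ blocks. The sum of the last terms tends to $0$ with $\eps$, because $P^\eps-P_z=o(1)$ and only $N+1$ cutoffs are used. By the ergodic theorem, the volume fraction of the clusters with more than $N$ blocks is asymptotically small for large $N$. We conclude by letting $\eps\to0$, then $\eta\to0$ and $N\to\infty$.
\end{proof}

We next show that oil cannot enter a pocket while the macroscopic pressure is below its threshold. This is not a local property of the pocket, and we apply the barrier inequality to the infinite cluster.

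\begin{lem}\label{noentry}
One has $r_l=r_l^0$ on $\{p<c_l\}$.
\end{lem}
\begin{proof}
We may assume $l\ge2$. Let $U=\Cc_{l-1}=\{\tau<c_l\}$, which is a cluster of $\{\alpha<c_l\}$. Take $\eta>0$ with $c_l-2\eta>c_{l-1}$, and a $c_l$-cutoff $\zeta$ equal to $1$ on $[0,c_l-\eta]$. Let $\tilde\zeta\ge0$ be smooth, equal to $1$ below $c_l-2\eta$ and to $0$ above $c_l-\eta$. For $0\le\psi\in C_c^\infty$, the function $\Psi=\psi\,\tilde\zeta(p)$ is in $H^1\cap L^\infty$ by Lemma~\ref{flux}. Subtracting \eqref{barrier} from the equation tested with $\Psi$, we get
$$
\int\phi\,(u^\eps-v^\eps)\big(1-\zeta(P^\eps)\one_U\big)\Psi\le h\int\big(1-\zeta(P^\eps)\one_U\big)F^\eps\cdot\nabla\Psi+Ch\int_U|\zeta'(P^\eps)|\,\Psi .
$$
Both $\Psi$ and $\nabla\Psi$ vanish outside $\{p\le c_l-\eta\}$. On the intersection of this set with $U$, \eqref{LE} gives $\zeta(P^\eps)=1+o(1)$ and $\zeta'(P^\eps)=o(1)$. The right-hand side therefore tends to $h\int\mean{\Ff\one_{\tau\ge c_l}}\cdot\nabla\Psi$, which is zero by \eqref{noflux}. Since $\psi$ and $\eta$ are arbitrary, the weak limit of $\phi(u^\eps-v^\eps)\one_{\tau\ge c_l}$ is non-positive on $\{p<c_l\}$.

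On $\{p<c_l,\ p^0\le c_l\}$, the mobile parts of $u^\eps$ and $v^\eps$ vanish in the limit on $\{\tau\ge c_l\}$. This weak limit is then $\sum_{m\ge l}(r_m-r_m^0)$, and each term is non-negative by Lemma~\ref{noexit}. Hence $r_l=r_l^0$ there. On $\{p^0>c_l\}$, we have $R_l=r_l^0\le r_l\le R_l$.
\end{proof}

\noindent{\it Conclusion of the proof of Theorem~\ref{onestep}.}
Let $\Theta\in C^1$ be non-decreasing, with $\Theta(0)=0$ and $\Theta'$ compactly supported in $(M,1)$. By \eqref{limeq} and Lemma~\ref{flux}, the identity \eqref{level} holds, so $\int(s-s^0)\Theta(p)\le0$. On $\{p>M\}$ we have $s>s^0$ by Lemma~\ref{noexit}. Thus $p\le M$, and $Z=(p,r_1,\dots,r_k)$ is a state. By Lemmata~\ref{flux}, \ref{noexit} and \ref{noentry}, it is a step from $Z^0$. The last statement of the theorem follows from \eqref{lsc} and the remark after it.\hfill$\square$

\section{Convergence towards the problem with hysteresis}\label{sec5}

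We consider initial data in local equilibrium, where the pressure in a block may depend on its threshold. Let $p_0:\R^d\to[c_1,M]$ and $p_{0,l}:\R^d\to[0,1]$ be measurable. We assume that the $p_{0,l}$ have compact support and that $p_{0,l}\vee c_l=p_0\vee c_l$. We set
\begin{equation}\label{init}
u_0^\eps=\sum_lS(p_{0,l})\,\one_{\tau=c_l},\qquad r_{0,l}=\mean{\phi\,S(p_{0,l}\wedge c_l)\,\one_{\tau=c_l}},\qquad Z_0=(p_0,r_{0,1},\dots,r_{0,k}).
\end{equation}
Given a compactly supported $P_0$ with values in $[0,M]$, the choice $p_{0,l}=P_0$ describes full capillary equilibrium. The choice $p_{0,l}=P_0\one_{P_0>c_l}$ describes a medium invaded by oil for the first time.

\begin{thm}\label{main}
Let Assumptions~\ref{H1} and \ref{H2} hold. For almost every $\omega$, the following is true for all $T>0$ and all data \eqref{init}.
\begin{enumerate}
\item Problem \eqref{Pbar} has a mild solution $Z=(p,r_1,\dots,r_k)\in C([0,T];\Ss)$ with $Z(0)=Z_0$. It does not depend on $\omega$, and $\dist(Z(t),\hat Z(t))\le\dist(Z_0,\hat Z_0)$ for two such solutions. Each $r_l$ is non-decreasing in time and, in the sense of distributions,
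\begin{gather}
\partial_t\Big(B(p)+\sum_lr_l\Big)+\dv\overline V(p)-D^2\!:\!\Phi(p)=0,\label{weak}\\
\partial_t\Big(B(p\vee c)+\sum_{c_l>c}r_l\Big)+\dv\overline V(p\vee c)-D^2\!:\!\Phi(p\vee c)\le0\qquad\text{for all }c\in(c_1,1).\label{entropy}
\end{gather}
\item Let $u^\eps$ be any SOLA at scale $\eps$ with initial datum $u_0^\eps$. Then the whole family converges as $\eps\to0$: for all $l$ and all $\psi\in L^\infty(\R^d)$,
\begin{gather*}
\sup_{t\le T}\big\|u^\eps(t)\vee\sigma-S(p(t))\vee\sigma\big\|_{L^1(\R^d)}\to0,\\
\sup_{t\le T}\Big|\int\Big(\phi\,(u^\eps(t)\wedge\sigma)\one_{\tau=c_l}-r_l(t)\Big)\psi\,dx\Big|\to0 .
\end{gather*}
In particular $\phi u^\eps(t)$ tends weakly to $B(p(t))+\sum_lr_l(t)$, uniformly in time.
\end{enumerate}
\end{thm}

\begin{rmk}
The inequality \eqref{entropy} is a weak form of the last condition in \eqref{Pbar}: on an open set where $p\le c<c_l$, it forces $\partial_tr_l=0$. The trapped part also converges strongly wherever $r_l(t)\in\{0,R_l\}$, since these are its extreme values.
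\end{rmk}

\begin{proof}
We have $u_0^\eps\rightsquigarrow Z_0$. By Theorem~\ref{onestep} and induction, $u^\eps_h(t)\rightsquigarrow Z_h(t)$ for every $h$ and $t$. In view of \eqref{CL}, the point is to show that
\begin{equation}\label{equi}
m(\nu):=\limsup_{\eps\to0}\|u_0^\eps-J_\nu^\eps u_0^\eps\|\to0\qquad\text{as }\nu\to0 .
\end{equation}
Let $w^\eps=J^\eps_\nu u_0^\eps$, and let $Z_\nu^1$ be the step of length $\nu$ from $Z_0$, with pressure $p_\nu$ and total saturation $s_\nu$. By conservation of mass,
$$
\|u_0^\eps-w^\eps\|=2\int\phi\,(u_0^\eps\vee\sigma-w^\eps\vee\sigma)^++2\int\phi\,(u_0^\eps\wedge\sigma-w^\eps\wedge\sigma)^+ .
$$
Let $0<b\le c_l$. On $\{p_{0,l}\ge b\}\cap\{\tau=c_l\}$ we have $u_0^\eps\wedge S(b)=S(b)$. By Lemma~\ref{noexit}, $(S(b)-w^\eps)^+\to0$ in $L^1$ on this set. Taking $b$ in a fine finite grid, we see that the last integral tends to $0$. Hence
$$m(\nu)=2\int(B(p_0)-B(p_\nu))^+.$$

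As $\nu\to0$, the bounded function $s_\nu-s_0=-\nu\dv\overline V(p_\nu)+\nu D^2\!:\!\Phi(p_\nu)$ tends to $0$ weakly-$\star$. Let $\Theta=(\cdot-c)^+$ with $c>c_1$. By \eqref{mono} and \eqref{level},
$$
\int\big(B(p_\nu)-B(p_0)\big)\big(\Theta(p_\nu)-\Theta(p_0)\big)\le\int(s_\nu-s_0)\big(\Theta(p_\nu)-\Theta(p_0)\big)\le-\int(s_\nu-s_0)\,\Theta(p_0)\to0 .
$$
Since $c>c_1$ is arbitrary, $p_\nu\to p_0$ in measure on bounded sets. As $B(p_0)$ has compact support, \eqref{equi} follows.

By \eqref{CL} and \eqref{lsc},
$$\sup_{t\le T}\dist(Z_h(t),Z_{h'}(t))\le C_T\big(m(\sqrt h)+m(\sqrt{h'})\big).$$
So $Z_h$ converges uniformly to a mild solution $Z$, which is continuous in time by \eqref{kob} and \eqref{lsc}. The steps do not depend on $\omega$ and are contractions, and $Z$ inherits both properties.

To prove the second point, insert $u_h^\eps$ and $Z_h$. The difference $u^\eps-u^\eps_h$ is controlled by \eqref{CL} and \eqref{equi}. The difference between $Z_h$ and $Z$ is controlled through \eqref{domB}. For fixed $h$, only finitely many time steps are involved, and Theorem~\ref{onestep} applies to each of them. We let $\eps\to0$ and then $h\to0$.

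The monotonicity of $r_l$ and the equation \eqref{weak} hold for $Z_h$, with a difference quotient in time, and they pass to the limit. For \eqref{entropy}, test a step with $H_\eta(p-c)\psi$, $\psi\ge0$, drop the dissipation and let $\eta\to0$. This gives
$$(s-s^0)\one_{p>c}+h\dv\overline V(p\vee c)-hD^2\!:\!\Phi(p\vee c)\le0 .$$
By the third condition of Definition~\ref{stepdef}, the increment of $B(p\vee c)+\sum_{c_l>c}r_l$ during the step is at most $(s-s^0)\one_{p>c}$. It remains to let $h\to0$.
\end{proof}

\section{Examples}\label{sec6}

{\bf Admissible media.} A stationary divergence-free current on the edges of $\Z^d$ joining neighbouring blocks of $\Cc_1$ gives an element of $\Hh_1$: in each block, take the field whose $m$-th component is affine in $y_m$ and matches the fluxes through the faces.

For a periodic medium, the second part of Assumptions~\ref{H2} is then a consequence of the first. Indeed, it suffices to periodize a path of $\Cc_1$ joining a block to its translate by a period.

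For independent identically distributed blocks with $d\ge2$, suppose that none of the probabilities $\mathbb P(\alpha\le c)$ equals the critical probability $\mathfrak p_c$ of site percolation. The infinite clusters are then supercritical. They are unique \cite{BK89} and have a positive effective conductivity \cite{CC86,GM90}, so Assumptions~\ref{H2} hold.

\medskip
{\bf First case: one dimension.} Assumptions~\ref{H2} always hold, with $k=1$ and $\tau\equiv\max_i\alpha_i$. The fields of $\Hh_{\rm sol}$ are constant, so \eqref{cell} gives
$$
A(c)=\mean{(a(c)K)^{-1}}^{-1},\qquad\overline V(c)=A(c)\,\mean{(a(c)K)^{-1}V(c)} .
$$
The pressure is a function of $s$, namely $p=B^{-1}((s-R_1)^+)$, and no hysteresis appears. The oil is immobile as long as $s\le R_1$. This is an equation of the type found in \cite{vDMP02,Sch08}, here for any number of rocks and any ergodic layering.

\medskip
{\bf Second case: sand and shale, $d\ge2$.} Each block is independently made of sand (rock $1$) with probability $\mathfrak p\in(\mathfrak p_c,1)$, and of shale (rock $2$) otherwise, with $\alpha_1<\alpha_2$. Let $\vartheta<\mathfrak p$ be the density of the infinite cluster of sand. Then $c_1=\alpha_1$, $c_2=\alpha_2$, $R_1=0$, and
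\begin{gather*}
R_2=\phi_1(\mathfrak p-\vartheta)\,S_1(\alpha_2)>0,\\
B(c)=\phi_1\vartheta\,S_1(c)+\phi_1(\mathfrak p-\vartheta)\big(S_1(c)-S_1(\alpha_2)\big)^++\phi_2(1-\mathfrak p)\,S_2(c).
\end{gather*}
At a pressure $p\in(\alpha_1,\alpha_2)$, the volume of oil is $B(p)$ during a first invasion. It is $B(p)+R_2$ once the pressure has exceeded $\alpha_2$. The upscaled medium therefore has no single capillary pressure curve.

\medskip
{\bf The residual saturation.} In the general case, consider a point where the pockets are initially empty. Suppose that the pressure rises to a value $p_{\max}\notin\{c_1,\dots,c_k\}$ and then returns to $c_1$. According to \eqref{Pbar} and \eqref{BR}, the largest and the residual volumes of oil are
$$
s_{\max}=\mean{\phi\,S(p_{\max})\,\one_{\tau<p_{\max}}},\qquad s_{\rm res}=\mean{\phi\,S(\tau)\,\one_{\tau<p_{\max}}} .
$$
These formulas determine, from the structure of the medium, the relation between $s_{\max}$ and $s_{\rm res}$ which is usually postulated \cite{Land68}. They also limit the spreading of a plume. Since $r_l=R_l$ wherever $p$ has once exceeded $c_l$, the region in which this ever happens has measure at most $\|s_0\|_{L^1}/R_l$, whatever the buoyancy and the total velocity.

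\end{document}
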